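\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}

\title{Nilpotent Division Fields of Abelian Varieties}
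\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Abelian varieties, Division fields, Nilpotent groups, Complex multiplication}
\subjclass[2020]{Primary: 11G10, Secondary: 11G15, 11R32.}

\begin{abstract}
Daniels and Rouse found all $n$ for which an elliptic curve over $\QQ$ can have a nilpotent $n$-division field. We study the same question for abelian varieties $A/\QQ$ of any dimension. Suppose that $\QQ(A[n])/\QQ$ is nilpotent and that $A$ has a geometrically simple factor of dimension $g$ with complex multiplication by $F$. We show that every prime $p\geq 5$ dividing $n$ but not $g$ is a Fermat or Mersenne prime, and then $g$ is a power of $2$, unless $F=\QQ(\sqrt{-3})$ and $n=p=3\cdot 2^k\pm1$. We also determine how $p$ splits in $F$, and deduce a Gauss--Wantzel theorem for simple CM abelian varieties. If $A$ does not have complex multiplication, we bound the odd part of $n$ effectively in terms of $A$. Under the uniform isogeny conjecture it follows that, in each dimension and apart from finitely many odd parts, the levels that occur are exactly those that occur for elliptic curves.
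\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Gauss and Wantzel, a circle can be cut into $n$ equal arcs with straightedge and compass exactly when $n$ is a power of $2$ times a product of distinct Fermat primes. Abel discovered that the lemniscate can be divided for the same values of $n$ (see \cite{Rosen}). Today both results are read as statements about fields generated by torsion points, of the multiplicative group in the first case and of the elliptic curve $y^2=x^3-x$ in the second. The division is possible when the Galois group is a $2$-group. Since a finite group is nilpotent when it is a product of groups of prime-power order, the following two notions are closely related.

\begin{definition}
A number field is {\bfseries constructible} if it lies in a Galois extension of $\QQ$ of $2$-power degree. A finite Galois extension of $\QQ$ is {\bfseries nilpotent} if its Galois group is nilpotent.
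\end{definition}

For an abelian variety $A/\QQ$, write $\QQ(A[n])$ for the field generated by the $n$-torsion points. Gonz\'alez-Jim\'enez and Lozano-Robledo \cite{GJLR} classified the abelian division fields of elliptic curves over $\QQ$, and Daniels and Rouse went on to the nilpotent ones. To state their answer, let $\cS$ be the set consisting of
\begin{itemize}
\item the integers $2^a p_1\cdots p_j$, where $a,j\geq0$ and the $p_i$ are distinct primes, each a Fermat prime or a Mersenne prime, and
\item the primes of the form $3\cdot 2^k\pm1$ with $k\geq1$.
\end{itemize}

\begin{theorem}[Daniels--Rouse \cite{DR}]\label{thm:DR}
There is an elliptic curve $E/\QQ$ with $\QQ(E[n])/\QQ$ nilpotent if and only if $n\in\cS$.
\end{theorem}

Every $n\in\cS$ is realized by a curve with complex multiplication (CM). Daniels and Rouse also show that, under an explicit form of Serre's uniformity conjecture, the odd part of $n$ is at most $21$ for curves without CM.

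The shape of $\cS$ appears to depend on two features of dimension one. A Cartan subgroup of $\GL_2(\FF_p)$ modulo scalars has order $p\pm1$, and the only roots of unity of odd order available for twisting an elliptic curve are the cube roots. In higher dimension, complex multiplication produces the groups $\FF_{p^f}^\times$ with $f$ arbitrary, and one can twist by roots of unity of any order. One might therefore expect new families of primes, such as $5\cdot 2^k\pm1$, to appear as the dimension grows. The purpose of this paper is to show that they do not.

We say that $A$ has CM if every simple factor $B$ of $A_{\overline\QQ}$ has CM, that is, if each $\End(B)\otimes\QQ$ is a CM field $F$ of degree $2\dim B$. We write $F^+$ for the maximal totally real subfield of $F$. For varieties without CM, the role of Serre's conjecture is played by the following statement, which R\'emond \cite{Remond} has derived from Coleman's conjecture on endomorphism rings.

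\begin{conj}[Uniform isogeny conjecture]\label{conj:iso}
Two isogenous abelian varieties over a number field $K$ are related by a $K$-isogeny whose degree is bounded in terms of their dimension and $[K:\QQ]$.
\end{conj}

Our main result is the following. Only its last sentence is conditional.

\begin{theorem}\label{thm:main}
Let $A/\QQ$ be an abelian variety, and suppose that $\QQ(A[n])/\QQ$ is nilpotent.
\begin{enumerate}
\item Suppose that $A_{\overline\QQ}$ has a simple factor $B$ of dimension $g$ with CM by $F$. Let $p$ be an odd prime that divides $n$ but not $g$. Then $p^2\nmid n$, and if $p\geq5$ one of the following holds:
\begin{enumerate}
\item[(a)] $p$ is a Fermat prime and splits completely in $F$;
\item[(b)] $p$ is a Mersenne prime, it splits completely in $F^+$, and the primes above it are inert in $F/F^+$;
\item[(c)] $n=p=3\cdot2^k\pm1$ and $F=\QQ(\sqrt{-3})$.
\end{enumerate}
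In cases {\rm(a)} and {\rm(b)} the field $F$ is constructible, so $g$ is a power of $2$.
\item With $B$ as in {\rm(1)}, if no odd prime divides both $n$ and $g$, then $n\in\cS$. Otherwise the odd part of $n$ divides $g\cdot g!$.
\item If $A$ does not have CM, then the odd part of $n$ is bounded by an effective function of the dimension and the Faltings height of $A$. If Conjecture~\ref{conj:iso} holds, it is bounded in terms of the dimension alone.
\end{enumerate}
\end{theorem}

Part (1) places no restriction on the size of $g$, on the other factors of $A$, or on the endomorphism ring. For instance, Daniels and Rouse observe that no elliptic curve over $\QQ$ has a nilpotent $19$-division field. The same is now true of every $A/\QQ$ having a simple CM factor of dimension prime to $19$.

\begin{corollary}\label{cor:levels}
Assume Conjecture~\ref{conj:iso}. For every $r\geq1$ there is a constant $C(r)$ with the following property. If the odd part of $n$ exceeds $C(r)$, then some $r$-dimensional abelian variety over $\QQ$ has a nilpotent $n$-division field if and only if $n\in\cS$, and every such variety has CM.
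\end{corollary}

We also obtain an unconditional extension of Abel's theorem to all dimensions.

\begin{corollary}[A Gauss--Wantzel theorem]\label{cor:GW}
Let $B$ be a geometrically simple abelian variety over a constructible field $K$, with $\End_K(B)$ the maximal order of a CM field $F$ of degree $2\dim B$. Let $n>5$ be prime to $6$. Then $K(B[n])$ is constructible if and only if the regular $n$-gon is constructible and every prime dividing $n$ splits completely in $F$.
\end{corollary}

\begin{remark}
Two questions are left open. We do not know whether a level $n\notin\cS$ really occurs in the second case of Theorem~\ref{thm:main}(2). We also do not remove the uniformity hypothesis from the classification of non-CM elliptic curves in \cite{DR}. Turcas \cite{Turcas} has deduced a positive answer to Serre's question from the Bombieri--Lang conjecture, and reports an announcement by Alp\"oge of surjectivity over $\QQ$ for $p>2^{2^{161}}$. These statements concern elliptic curves, and we do not use them.
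\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:background} collects the facts we need about nilpotent groups, complex multiplication and Tate modules. In Section~\ref{sec:congruence} we use class field theory to turn nilpotency into a congruence between reflex norms and roots of unity.

Section~\ref{sec:prime} treats prime level and contains the main step. Reading the CM type along the orbits of Frobenius produces rational numbers whose base $p$ digits are all $\pm1$. The congruence forces their odd parts to run through all reduced fractions with a given denominator, and we show that this happens only when the digits are constant or alternating. The study of tame inertia through base $p$ digits goes back to Serre \cite{Serre72}. Rasmussen and Tamagawa \cite{RT} use inertia at $p$ for the related problem in which $\QQ(A[p])/\QQ(\zeta_p)$ is a $p$-extension.

Section~\ref{sec:power} treats prime-power level. In Section~\ref{sec:composite} we assemble the proofs, give a converse to cases (a) and (b), and show by example that the prime $3$ behaves differently. The arguments for varieties without CM are in the spirit of Zarhin's theorem on torsion over abelian extensions \cite{Zarhin}, made quantitative by the method of Masser and W\"ustholz \cite{MW}.

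\section{Background}\label{sec:background}

We view $\overline\QQ$ inside $\CC$, and write $c$, or a bar, for complex conjugation.

\subsection{Nilpotent groups}
A finite nilpotent group is the direct product of its Sylow subgroups. In particular, \emph{elements of coprime orders commute}. Subgroups and quotients of nilpotent groups are nilpotent, so if $\QQ(A[n])/\QQ$ is nilpotent, then so is $\QQ(A[m])/\QQ$ for each $m\mid n$.

\begin{lemma}\label{lem:transitive}
If a finite nilpotent group $\Gamma$ acts faithfully and transitively on a set of size $d$, then every prime dividing $|\Gamma|$ divides $d$.
\end{lemma}

\begin{proof}
The Sylow $p$-subgroup is normal, so its orbits all have the same size, a power of $p$ dividing $d$. If $p\nmid d$, it acts trivially.
\end{proof}

\subsection{Complex multiplication}\label{subsec:CM}
We refer to \cite[\S8]{Shimura} and \cite[\S7]{ST}. Let $B$ be a geometrically simple CM abelian variety over a number field $M$, with all of its endomorphisms defined over $M$. Let $(F,\Phi)$ be its CM type, with $F\subset\overline\QQ$. Let $L$ be the Galois closure of $F$ and put $\Gamma=\Gal(L/\QQ)$. The element $c$ is central in $\Gamma$. We record the type by the function
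\[
s\colon\Gamma\to\{\pm1\},\qquad s(\sigma)=1\iff \sigma^{-1}|_F\in\Phi,
\]
which satisfies $s(\sigma c)=-s(\sigma)$. The reflex field $F^*$ is the fixed field of
\[
H=\{\gamma\in\Gamma : s(\sigma\gamma)=s(\sigma)\text{ for all }\sigma\in\Gamma\},
\]
and it is contained in $M$. Since $B$ is simple, $\Phi$ is primitive, and so the Galois closure of $F^*$ is $L$. Equivalently,
\begin{equation}\label{eq:core}
\text{the only conjugacy class of $\Gamma$ contained in $H$ is $\{1\}$.}
\end{equation}
The reflex norm from $L$ to $F$ is
\[
N(x)=\prod_{s(\sigma)=1}\sigma(x).
\]
The same formula makes sense on finite id\`eles, and $N(x)\overline{N(x)}=N_{L/\QQ}(x)$.

The Galois group of $M$ acts on the torsion of $B$ through a character $\rho$ with values in $(\OO_F\otimes\widehat\ZZ)^\times$. By the Weil pairing, $\rho\bar\rho$ is the cyclotomic character. We regard $\rho$ as a character of the id\`ele group $I_M$ through the Artin map.

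\begin{theorem}[{\cite[Theorems 10 and 11]{ST}}]\label{thm:ST}
Suppose that $L\subseteq M$. There is a homomorphism $\varepsilon\colon I_M\to F^\times$ such that
\[
\rho(t)=\varepsilon(t)\,N(N_{M/L}t_{\rm fin})^{-1}
\]
for all $t\in I_M$, where $t_{\rm fin}$ is the finite part of $t$.
\end{theorem}

We will often use that, for an odd prime $p$, a root of unity in a $p$-adic field that is congruent to $1$ modulo $p$ equals $1$.

\subsection{Isogenies and Tate modules}\label{subsec:Tate}
Let $A/\QQ$ have dimension $r$ and let $d\geq1$. Fix a positive integer $\Upsilon(A,d)$ with the following property: whenever $[K:\QQ]\leq d$ and $A'/K$ is $K$-isogenous to $A^{2r}$, there is a $K$-isogeny $A^{2r}\to A'$ of degree dividing $\Upsilon(A,d)$. The isogeny theorem of Gaudron and R\'emond \cite[Th\'eor\`eme 1.4]{GR} bounds the least degree of such an isogeny effectively in terms of $r$, $d$ and the Faltings height of $A$. We may take $\Upsilon(A,d)$ to be the factorial of an integer bound of this kind. Under Conjecture~\ref{conj:iso}, we may take it to depend only on $r$ and $d$.

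For a number field $K$ and a prime $p$, let $T=T_pA$ and let $\Lambda\subseteq\End(T)$ be the $\ZZ_p$-algebra generated by $\Gal(\overline\QQ/K)$. By Faltings \cite{Faltings}, the algebra $\Lambda[1/p]$ is semisimple, and its commutant is $\End_K(A)\otimes\QQ_p$. Put $\Lambda'=\Lambda[1/p]\cap\End(T)$, and choose a maximal order $\Lambda''$ of $\Lambda[1/p]$ containing $\Lambda'$.

\begin{lemma}\label{lem:orders}
If $[K:\QQ]\leq d$ and $\Upsilon=\Upsilon(A,d)$, then $\Upsilon^2\Lambda''\subseteq\Lambda$.
\end{lemma}

\begin{proof}
Let $V=T[1/p]$. As a Galois module under left multiplication, $\Lambda[1/p]$ is a direct summand of $\End(V)\simeq V^{2r}$. Choose a stable lattice $W$ in a stable complement, and put $T_1=\Lambda\oplus W$ and $T_2=\Lambda''T_1$. Each $T_i$ is the Tate module of a variety $K$-isogenous to $A^{2r}$. Hence there are equivariant injections $f_i\colon T^{2r}\to T_i$ with cokernel killed by $\Upsilon$.

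The image of $\Upsilon f_1f_2^{-1}\colon T_2\to T_1$ contains $\Upsilon^2T_1$. It is stable under $\Lambda''$, because equivariant maps are $\Lambda[1/p]$-linear. Thus $\Upsilon^2\Lambda''T_1\subseteq T_1$, and we apply this to $1\in\Lambda\subseteq T_1$.
\end{proof}

\section{A congruence for the reflex norm}\label{sec:congruence}

Here and in Sections~\ref{subsec:CMprime} and~\ref{subsec:CMpower} we work in the following setting. We are given $A/\QQ$ and $n\geq3$ such that $M=\QQ(A[n])$ is nilpotent, together with a simple CM factor $B$ of $A_{\overline\QQ}$ of dimension $g$.

By Silverberg's theorem \cite{Silverberg}, all endomorphisms of $A_{\overline\QQ}$ are defined over $M$. We may therefore take $B$ to be an abelian subvariety of $A_M$, with its endomorphisms and its $n$-torsion points defined over $M$. We use the notation of Section~\ref{subsec:CM}. Since $M/\QQ$ is Galois and contains $F^*$, it contains $L$. Thus $\Gamma$ is nilpotent, and Lemma~\ref{lem:transitive}, applied to the $2g$ embeddings of $F$, shows that
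\begin{equation}\label{eq:tame}
\text{an odd prime not dividing $g$ does not divide $|\Gamma|$.}
\end{equation}
Let $M_0$ be the largest abelian extension of $L$ inside $M$. It is Galois over $\QQ$, with nilpotent Galois group.

\begin{proposition}\label{prop:congruence}
Let $w\in(\OO_L\otimes\widehat\ZZ)^\times$ have trivial Artin symbol in $\Gal(M_0/L)$. Then $N(w)\equiv\zeta\pmod n$ for some root of unity $\zeta\in F$.
\end{proposition}

\begin{proof}
By the norm limitation theorem, $w=\lambda\cdot N_{M/L}(t)$ with $\lambda\in L^\times$ and $t\in I_M$. Theorem~\ref{thm:ST} gives
\[
\rho(t)N(w)=\zeta,\qquad\text{where }\zeta=\varepsilon(t)N(\lambda)\in F^\times.
\]
The left side is a unit at every finite place, so $\zeta\in\OO_F^\times$. Moreover
\[
\zeta\bar\zeta=\rho(t)\overline{\rho(t)}\,N_{L/\QQ}(w)\in\widehat\ZZ^\times.
\]
So $\zeta\bar\zeta$ is a positive rational unit, and equals $1$. By Kronecker's theorem, $\zeta$ is a root of unity. Finally, $\rho(t)$ acts trivially on $B[n]$. Hence $(\rho(t)-1)/n$ preserves every Tate module of $B$, and so it is integral.
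\end{proof}

Now let $p$ be an odd prime dividing $n$, and let $a=v_p(n)$. Fix a prime $\fP$ of $L$ above $p$, with completed local ring $\OO_\fP$, decomposition group $D$ and inertia group $I$. Put $e=|I|$. For $\tau\in\Gamma$ and $u\in\OO_\fP^\times$, define
\[
\Psi_\tau(u)=\prod_{\delta\in D}\delta(u)^{s(\tau\delta)}\in\OO_\fP^\times.
\]

\begin{corollary}\label{cor:local}
Let $u\in\OO_\fP^\times$ be a principal unit or a root of unity of odd order. There is a root of unity $\zeta\in F$ with $\zeta\equiv1\pmod{n/p^a}$ such that
\[
\Psi_\tau(u)\equiv\tau^{-1}(\zeta)\pmod{p^a\OO_\fP}\qquad\text{for all }\tau\in\Gamma.
\]
\end{corollary}

\begin{proof}
View $u$ as an id\`ele equal to $1$ away from $\fP$. Its Artin symbol has odd order, so it commutes with $c$ in the nilpotent group $\Gal(M_0/\QQ)$. Thus $w=u/\bar u$ has trivial symbol, and Proposition~\ref{prop:congruence} applies. The id\`ele $N(w)=\prod_\sigma\sigma(u)^{s(\sigma)}$ has component $\tau(\Psi_\tau(u))$ at $\tau\fP$, and component $1$ away from $p$.
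\end{proof}

It is essential that a single $\zeta$ works for every $\tau$. As $\tau$ varies, all conjugates of $\zeta$ must appear on the right side.

\section{Nilpotent division fields of prime level}\label{sec:prime}

\subsection{Signed digit expansions}
For a prime $p\geq5$, let
\[
\cC=\Big\{\sum_{i\geq1}\epsilon_ip^{-i} : \epsilon_i=\pm1\Big\}.
\]
Every $x\in\cC$ satisfies $|x|\leq1/(p-1)\leq1/4$, and has the sign of its first digit. So $x$ and its digits are determined by the class of $x$ modulo $1$. Deleting the first digit defines the \emph{shift} $\cC\to\cC$, which is multiplication by $p$ modulo $1$. An element of $\QQ/\ZZ$ is uniquely the sum of an element of $2$-power order and an element of odd order. We call the latter its \emph{odd part}.

\begin{lemma}\label{lem:digits}
Let $p\geq5$ and let $m$ be odd. Let $R\subset\cC$ be a finite set of rational numbers with denominators prime to $p$, stable under the shift. Suppose that the odd parts of the elements of $R$ are exactly the elements of order $m$ in $\QQ/\ZZ$. Then $m\in\{1,3\}$, and
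\[
R\subseteq\Big\{\pm\frac1{p-1}\Big\}\qquad\text{or}\qquad R\subseteq\Big\{\pm\frac1{p+1}\Big\}.
\]
\end{lemma}

\begin{proof}
We first prove the following claim: \emph{if $k\geq2$ is even and $(p^k-1)x$ has odd denominator for all $x\in R$, then $(p^k-1)x\in\ZZ$ for all $x\in R$.}

Under this hypothesis, the classes $(p^k-1)x$ run through all the elements of $\QQ/\ZZ$ of some odd order $m'$. Each is represented by a difference $x'-x$ of two elements of $\cC$. Since $|x'-x|\leq2/(p-1)\leq1/2$, its distance to the nearest integer is $|x'-x|$.

Suppose that $m'\geq5$. The fraction $\frac{(m'-1)/2}{m'}$ has order $m'$ and lies in $[2/5,1/2]$, which is impossible if $p\geq7$. If $p=5$, then $|x'-x|\leq1/10$ when the first digits agree, and $|x'-x|\geq3/10$ when they differ. But one of the fractions $2^i/m'$ lies in $(1/8,1/4]$, so this is impossible too.

Suppose that $m'=3$. As $p^k\equiv1\pmod3$, the points $x$, $p^kx$ and $p^{2k}x$ are equally spaced around $\RR/\ZZ$. They cannot all lie in $[-1/4,1/4]$. Hence $m'=1$, which proves the claim.

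The hypothesis of the claim holds when $k$ is a large power of $2$. So we may let $k\geq2$ be the least power of $2$ with $(p^k-1)R\subset\ZZ$. The digits of each $x\in R$ then have period $k$, and
\[
(p^k-1)x=\epsilon_1p^{k-1}+\dots+\epsilon_k
\]
is an even integer. If $k\geq4$, then $p^{k/2}+1\equiv2\pmod4$, so $(p^{k/2}-1)x$ has odd denominator. The claim for $k/2$ now contradicts the choice of $k$.

Therefore $k=2$, and every element of $R$ is $\pm1/(p-1)$ or $\pm1/(p+1)$. The odd parts of the integers $p-1$ and $p+1$ are coprime and not both $1$, so only one of them can equal $m$. Finally, $\varphi(m)\leq|R|\leq2$.
\end{proof}

\subsection{The case of complex multiplication}\label{subsec:CMprime}
We keep the setting of Section~\ref{sec:congruence}, and assume throughout this subsection that $p\geq5$ divides $n$ but not $g$.

\begin{proposition}\label{prop:unramified}
The prime $p$ is unramified in $L$.
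\end{proposition}

\begin{proof}
By \eqref{eq:tame} we have $p\nmid e$. So $I$ is cyclic and acts on $\fP/\fP^2$ through a faithful character $\theta\colon I\to\kappa^\times$, where $\kappa$ is the residue field. For $\tau\in\Gamma$ and $1\leq j<e$, put
\[
S_j(\tau)=\sum_{\iota\in I}s(\tau\iota)\theta(\iota)^j\in\kappa.
\]
Let $\delta_0=1,\delta_1,\dots$ represent the cosets of $I$ in $D$. For $y\in\fP^j\OO_\fP$ we have
\[
\Psi_\tau(1+y)-1\equiv\sum_i\delta_i\big(S_j(\tau\delta_i)\,y\big)\pmod{\fP^{j+1}}.
\]
The $\delta_i$ act on the $\kappa$-line $\fP^j/\fP^{j+1}$ semilinearly, through distinct automorphisms of $\kappa$. By Dedekind's lemma they are linearly independent.

Consequently, if $S_j(\tau)\neq0$, there is a principal unit $u$ such that $\Psi_\tau(u)-1$ has valuation exactly $j$. As $p$ has valuation $e>j$, Corollary~\ref{cor:local} gives a root of unity $\xi\in\OO_\fP$ with $\xi-1$ of valuation $j$. Its order is a power of $p$, and is exactly $p$ because $p\nmid e$. Hence $j=e/(p-1)$.

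Fourier inversion on $I$ now gives, for each $\tau$, elements $\alpha,\beta\in\kappa$ such that
\[
s(\tau\iota)=\alpha+\beta\,\theta(\iota)^{-e/(p-1)}\qquad(\iota\in I),
\]
where the second term is absent if $p-1\nmid e$. If that term were present with $\beta\neq0$, the right side would take $p-1\geq4$ values, while the left side takes at most two. So $s$ is constant on each coset $\tau I$, which says that $I\subseteq H$. This holds for every $\fP$ above $p$, so $I=1$ by \eqref{eq:core}.
\end{proof}

\begin{proposition}\label{prop:trichotomy}
One of the following holds.
\begin{enumerate}
\item[(a)] $p$ is a Fermat prime and its Frobenius in $\Gamma$ is $1$.
\item[(b)] $p$ is a Mersenne prime and its Frobenius in $\Gamma$ is $c$.
\item[(c)] $p=3\cdot2^k\pm1$, $n$ is a power of $p$, and $F=\QQ(\sqrt{-3})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Fr$ be the Frobenius at $\fP$, of order $f$. Let $u\in\OO_\fP^\times$ generate the largest subgroup of odd order in $\mu_{p^f-1}$. Then
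\[
\Psi_\tau(u)=u^{b_\tau},\qquad b_\tau=\sum_{i=0}^{f-1}s(\tau\Fr^i)p^i.
\]
Corollary~\ref{cor:local} is now a congruence modulo $p$ between roots of unity, hence an equality:
\begin{equation}\label{eq:equality}
u^{b_\tau}=\tau^{-1}(\zeta)\qquad\text{for all }\tau\in\Gamma.
\end{equation}
In particular the order $m$ of $\zeta$ is odd. Put
\[
x_\tau=\frac{b_\tau}{p^f-1}=\sum_{i\geq1}s(\tau\Fr^{-i})p^{-i}\in\cC.
\]
The shift takes $x_\tau$ to $x_{\tau\Fr^{-1}}$. The homomorphism $b/(p^f-1)\mapsto u^b$ kills the elements of $2$-power order and is injective on those of odd order. The right side of \eqref{eq:equality} runs through all primitive $m$th roots of unity. Therefore $R=\{x_\tau:\tau\in\Gamma\}$ satisfies the hypotheses of Lemma~\ref{lem:digits}. We conclude that $m\in\{1,3\}$ and that one of two things happens:
\begin{itemize}
\item every $x_\tau$ has constant digits, so $\Fr\in H$ and $p-1=m\cdot2^k$; or
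\item every $x_\tau$ has alternating digits, so $c\Fr\in H$ and $p+1=m\cdot2^k$.
\end{itemize}

Suppose that $m=3$ for some $\fP$. In both situations $b_\tau=s(\tau)s(1)b_1$, so \eqref{eq:equality} reads $\tau^{-1}(\zeta)=\zeta^{s(\tau)s(1)}$. Thus $s$ is, up to sign, the quadratic character of $\QQ(\sqrt{-3})$. This field is therefore $F^*$, and so it is also $L$ and $F$. No rational prime divides $\zeta-1$, so the congruence $\zeta\equiv1\pmod{n/p^a}$ forces $n=p^a$. This is case (c).

Otherwise $m=1$ for every $\fP$. Since $p-1$ and $p+1$ are not both powers of $2$, the same situation occurs for all $\fP$. Then $H$ contains the conjugacy class of $\Fr$ or that of $c\Fr$, and \eqref{eq:core} gives (a) or (b).
\end{proof}

So far the congruences have come from the fact that $c$ commutes with elements of odd order. We now reverse the roles of the even and odd parts.

\begin{proposition}\label{prop:2group}
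In cases {\rm(a)} and {\rm(b)}, $\Gamma$ is a $2$-group.
\end{proposition}

\begin{proof}
Let $u$ generate the Sylow $2$-subgroup of $\mu_{p^f-1}\subset\OO_\fP^\times$, viewed as an id\`ele. Let $\gamma\in\Gamma$ have odd order. It has a lift of odd order to $\Gal(M_0/\QQ)$, and this lift commutes with the Artin symbol of $u$. So $w=\gamma(u)/u$ has trivial symbol, and Proposition~\ref{prop:congruence} gives a root of unity $\zeta$ with $N(w)\equiv\zeta\pmod p$.

Put $y_1=u$. Put $y_{-1}=1$ in case (a), and $y_{-1}=u^p$ in case (b). The order of $u$ is $p-1$ or $2(p+1)$ respectively, so $y_1\neq y_{-1}$. The component of $N(u)$ at $\tau\fP$ is $\tau(y_{s(\tau)})$, and that of $N(\gamma u)$ is $\tau(y_{s(\tau\gamma^{-1})})$. Therefore
\[
\tau^{-1}(\zeta)=y_{s(\tau\gamma^{-1})}/y_{s(\tau)}\qquad\text{for all }\tau\in\Gamma.
\]
Since $\gamma$ has odd order, we cannot have $s(\tau\gamma^{-1})=-s(\tau)$ for every $\tau$. Hence $\zeta=1$, and then $s(\tau\gamma^{-1})=s(\tau)$ for every $\tau$. Thus $H$ contains all elements of odd order, and they are trivial by \eqref{eq:core}.
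\end{proof}

\subsection{Varieties without complex multiplication}
By Jordan's theorem there is an effective constant $J(r)$ such that every subgroup of $\GL_{2r}(\FF_p)$ of order prime to $p$ has an abelian subgroup of index at most $J(r)$. (Such a subgroup lifts to characteristic zero.)

\begin{proposition}\label{prop:nonCMprime}
Let $A/\QQ$ have dimension $r$. If $\QQ(A[p])/\QQ$ is nilpotent and $p\nmid\Upsilon(A,J(r))$, then $A$ has CM.
\end{proposition}

\begin{proof}
Write $\Gal(\QQ(A[p])/\QQ)=P\times G$, with $P$ the Sylow $p$-subgroup. Let $G_0\subseteq G$ be abelian of index at most $J(r)$, and let $K$ be the fixed field of $P\times G_0$. We use the notation of Section~\ref{subsec:Tate} for $K$.

By Lemma~\ref{lem:orders}, $\Lambda=\Lambda'=\Lambda''$. Hence $\Lambda/p\Lambda$ embeds in $\End(A[p])$, where it is generated by $P\times G_0$. The group $G_0$ is central in this algebra, and the normal $p$-subgroup $P$ acts trivially on every simple module. It follows that the quotient of $\Lambda$ by its radical is generated by the images of central elements of $\Lambda/p\Lambda$.

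The maximal order $\Lambda$ is a product of matrix rings over the maximal orders $\OO_\Delta$ of local division algebras $\Delta$ \cite[\S\S14, 17]{Reiner}. Its quotient by the radical is commutative, so the matrices have size $1$. Suppose some $\Delta$ is not commutative, and let $\Pi$ be a uniformizer. Then $p\in\Pi^2\OO_\Delta$, and conjugation by $\Pi$ is a nontrivial automorphism of the residue field. An element $z$ that is central modulo $p$ satisfies $\Pi z\equiv z\Pi\pmod{\Pi^2}$, so its residue is fixed by that automorphism. Such residues cannot generate the residue field, a contradiction.

Thus $\Lambda[1/p]$ is commutative and semisimple. Its commutant $\End_K(A)\otimes\QQ_p$ therefore has reduced degree $2r$, and so $\End_K(A)\otimes\QQ$ contains a commutative semisimple algebra of dimension $2r$. This means that $A$ has CM.
\end{proof}

\section{Nilpotent division fields of prime-power level}\label{sec:power}

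If $A[2]$ is rational, then $\QQ(A[2^a])/\QQ$ is a $2$-extension for all $a$. We therefore consider only odd primes.

\subsection{The case of complex multiplication}\label{subsec:CMpower}

\begin{proposition}\label{prop:CMpower}
In the setting of Section~\ref{sec:congruence}, let $p$ be any odd prime dividing $n$. Then $v_p(n)\leq1+v_p(e)$. In particular $v_p(n)\leq 1+v_p(g!)$, and $v_p(n)=1$ if $p\nmid g$.
\end{proposition}

\begin{proof}
Write $a=v_p(n)$. For $y\in\OO_\fP$, apply Corollary~\ref{cor:local} to $u=\exp(py)$. We have
\[
\Psi_1(u)=\exp\Big(p\sum_{\delta\in D}s(\delta)\delta(y)\Big)\equiv1\pmod p,
\]
so $\zeta=1$. Since $\exp$ is an isometry on $p\OO_\fP$, it follows that
\[
\sum_{\delta\in D}s(\delta)\delta(y)\in p^{a-1}\OO_\fP\qquad\text{for all }y\in\OO_\fP.
\]
Let $(y_i)$ be a $\ZZ_p$-basis of $\OO_\fP$. The dual basis $(y_i^*)$ for the trace form lies in the inverse different $\mathfrak d^{-1}$, and $\sum_i\delta(y_i)y_i^*$ is $1$ for $\delta=1$ and $0$ otherwise. Hence $s(1)=\pm1$ lies in $p^{a-1}\mathfrak d^{-1}$.

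With the valuation normalized so that $p$ has valuation $1$, the different has valuation at most $(e-1)/e+v_p(e)$ \cite[Chapter III, \S6]{LocalFields}. As $a$ is an integer, $a-1\leq v_p(e)$. The last assertions follow from the inclusion $\Gamma\subseteq(\ZZ/2\ZZ)\wr S_g$ and from \eqref{eq:tame}.
\end{proof}

\subsection{The general case}

\begin{proposition}\label{prop:generalpower}
Let $A/\QQ$ have dimension $r\geq1$ and let $p$ be odd. If $\QQ(A[p^a])/\QQ$ is nilpotent, then $p^a$ divides $\Upsilon(A,p^{4r^2})^2$.
\end{proposition}

\begin{proof}
Take $K=\QQ(A[p])$, which has degree at most $p^{4r^2}$. Since $K/\QQ$ is Galois, conjugation by $c$ is an automorphism $\omega$ of $\Lambda$ with $\omega^2=1$. The $p$-group $\Gal(\QQ(A[p^a])/K)$ commutes with $c$, so $\omega(\lambda)-\lambda\in p^a\Lambda'$ for all $\lambda\in\Lambda$.

Suppose the conclusion fails. Then $p^a\Lambda'\subseteq p\Lambda$ by Lemma~\ref{lem:orders}, so $\omega$ is the identity modulo $p$. Since $p$ is odd, $\Lambda$ is the direct sum of the two eigenspaces of $\omega$, and hence $\omega=1$. By Faltings's theorem, $c$ acts on $T_pA$ as an element of $\End_K(A)\otimes\QQ_p$.

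This action comes from the action of $c$ on $H_1(A(\CC),\QQ)$. An endomorphism of that space which lies in $\End_K(A)\otimes\QQ_p$ already lies in $\End_K(A)\otimes\QQ$. So $c$ is complex linear on $H_1(A(\CC),\RR)=\operatorname{Lie}A(\CC)$. It is also antilinear and invertible, which is absurd.
\end{proof}

\section{Nilpotent division fields of composite level}\label{sec:composite}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Propositions~\ref{prop:unramified}, \ref{prop:trichotomy}, \ref{prop:2group} and~\ref{prop:CMpower}.

For part (2), suppose first that no odd prime divides both $n$ and $g$. By part (1) the odd part of $n$ is squarefree. Either $n$ is a prime $3\cdot2^k\pm1$, or all of its odd prime factors are Fermat or Mersenne primes (the prime $3$ is both). So $n\in\cS$.

Suppose instead that some odd prime divides both $n$ and $g$. Then $g\geq3$ is not a power of $2$, so none of (a), (b), (c) can hold. Hence every prime $p\geq5$ dividing $n$ divides $g$. For odd $p\mid g$, Proposition~\ref{prop:CMpower} gives $v_p(n)\leq v_p(g\cdot g!)$. If $3\nmid g$, it gives $v_3(n)\leq1\leq v_3(g!)$.

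For part (3), let $r=\dim A$. By Proposition~\ref{prop:nonCMprime}, every prime dividing $n$ divides $\Upsilon(A,J(r))$. Proposition~\ref{prop:generalpower} bounds the exponent of each odd one. Both assertions now follow from the description of $\Upsilon$ in Section~\ref{subsec:Tate}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:levels}]
Take $C(r)$ to exceed both $r\cdot r!$ and the uniform bound in Theorem~\ref{thm:main}(3). If $A$ has dimension $r$ and a nilpotent $n$-division field, then $A$ has CM by part (3), and $n\in\cS$ by part (2). Conversely, if $n\in\cS$, take $A=E^r$ with $E$ as in Theorem~\ref{thm:DR}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GW}]
The character $\rho$ embeds $\Gal(K(B[n])/K)$ in $(\OO_F/n)^\times$. If $n$ is a product of distinct Fermat primes that split completely in $F$, this is a $2$-group, and $K(B[n])$ is constructible.

Conversely, suppose $K(B[n])$ is constructible. It contains $\zeta_n$, because $\rho\bar\rho$ is the cyclotomic character. So the regular $n$-gon is constructible, and each $p\mid n$ is a Fermat prime. Let $A$ be the Weil restriction of $B$ to $\QQ$. Then $\QQ(A[n])$ lies in the Galois closure of $K(B[n])$, so it is a $2$-extension. It contains $L$, so $\dim B$ is a power of $2$, and Theorem~\ref{thm:main}(1) applies to each $p\mid n$. A Fermat prime $p\geq5$ is not a Mersenne prime, and has the form $3\cdot2^k\pm1$ only if $p=5$. Since $n>5$, we are in case (a).
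\end{proof}

\subsection{A converse and some examples}
The splitting conditions in Theorem~\ref{thm:main} are sufficient under natural hypotheses on the endomorphisms.

\begin{proposition}\label{prop:converse}
Let $A/\QQ$ be an abelian variety and let $K$ be a constructible field. Suppose that $\End_K(A)$ contains an order $\OO$, maximal at $p$, in a product of CM fields of total degree $2\dim A$. If $p$ satisfies condition {\rm(a)} of Theorem~\ref{thm:main} for each of these fields, or condition {\rm(b)} for each, then $\QQ(A[p])/\QQ$ is nilpotent.
\end{proposition}

\begin{proof}
We may assume that $K/\QQ$ is a Galois $2$-extension. Let $G=\Gal(\QQ(A[p])/\QQ)$, and let $G_0$ be the image of $\Gal(\overline\QQ/K)$ in $G$. Then $G_0\subseteq(\OO/p)^\times$ is normal of $2$-power index. In case (a), $(\OO/p)^\times$ is a $2$-group, and so is $G$.

In case (b), $\OO/p$ is a product of copies of $\FF_{p^2}$, and $\bar h=h^p$. The odd part of $p^2-1$ divides $p-1$, so an element $h\in G_0$ of odd order satisfies $\bar h=h$. By the Weil pairing $h^2=h\bar h$ is a scalar, and hence so is $h$. These elements form a central subgroup of $G$ whose quotient is a $2$-group. Therefore $G$ is nilpotent.
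\end{proof}

\begin{example}
Cases (a) and (b) occur for simple factors of large dimension. Let $d\geq8$ be a power of $2$, and let $A$ be the Jacobian of $y^2=x^d-1$. The automorphism $x\mapsto\zeta_dx$ gives an action of $\ZZ[X]/\big((X^d-1)/(X^2-1)\big)$, defined over $\QQ(\zeta_d)$. By Proposition~\ref{prop:converse}, $\QQ(A[p])/\QQ$ is nilpotent for every Fermat or Mersenne prime $p\geq d-1$.

The factor of $A$ belonging to $\QQ(\zeta_d)$ has CM type $\Phi=\{h\text{ odd}:0<h<d/2\}$. This set is stable under multiplication by $d/2-1$, and
\[
\sum_{h\in\Phi}\zeta_d^h=\frac{-2}{\zeta_d-\zeta_d^{-1}}
\]
has degree $d/4$. So the stabilizer of $\Phi$ has order exactly $2$, and $A$ has a simple factor of dimension $d/8$. For $p=65537$ we obtain simple factors of every dimension $1,2,4,\dots,2^{13}$.
\end{example}

\begin{example}
The hypothesis $p\geq5$ cannot be dropped. Let $q\in\{5,7\}$, let $A$ be the Jacobian of $y^2=x^q+1$, and put $F=\QQ(\zeta_q)$. The CM type $\{1,\dots,(q-1)/2\}$ is primitive, so $A$ is geometrically simple. The prime $3$ is inert in $F$, and $\Gal(\overline\QQ/F)$ acts on $A[3]$ through
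\[
\{h\in\FF_{3^{q-1}}^\times:h\bar h=\pm1\},
\]
which is $\ZZ/4\ZZ\times\mu_5$ or $\ZZ/8\ZZ\times\mu_7$. The $\mu_q$-component of this character is equivariant for $\Gal(F/\QQ)$, so it comes from a class in $H^1(\QQ,\mu_q)$. Twisting the curve by the inverse class removes that component.

For the twisted Jacobian $A'$, the group $\Gal(\QQ(A'[3])/\QQ)$ has a normal cyclic $2$-subgroup with cyclic quotient of order $q-1$. It is nilpotent, because a cyclic $2$-group has no automorphism of order $3$. For $q=5$, the prime $3$ does not divide the dimension, yet it satisfies neither (a) nor (b). For $q=7$, the dimension is $3$, which is not a power of $2$.
\end{example}

\end{document}
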